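\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Uniqueness of the Holographic Phase Transition with Fundamental Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probe D-branes in a black brane background pass from Minkowski to black hole embeddings through a first order phase transition. The general argument for this is local to the horizon. It does not determine how many transitions or metastable phases there are, and these questions have been studied numerically, one model at a time. We settle them analytically for all supersymmetric D$p$/D$(p+4)$ and D$p$/D$(p+2)$ systems whose quarks propagate in at most four spacetime dimensions. Exactly two branches of embeddings are stable, and there is exactly one transition. At the transition both phases are strictly stable and the latent heat is positive. No inhomogeneous static embedding has a lower free energy. The count of phases follows from a single differential inequality on the background, and it can fail without that inequality.
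\end{abstract}

\maketitle

\noindent {\bf Introduction:} The gauge theories with classical gravity duals differ from QCD in many details, so their most useful properties are those shared by a whole class of theories. One such property concerns fundamental matter. For $N_{\rm f}\ll N_{\rm c}$ this is described by probe D$q$-branes \cite{flavour}, which in the deconfined phase move in the field of a black D$p$-brane \cite{witten}. For heavy quarks the probes close off above the horizon, in a `Minkowski' embedding. For light quarks they cross it, in a `black hole' embedding, and the mesons melt. The transition between the two was first seen in the D3/D7 and D4/D6 systems \cite{first}. Building on \cite{frolov}, Mateos, Myers and Thomson argued that it is of first order for all D$p$/D$q$ systems \cite{mmt}. The reason is that the solutions near the critical embedding, which just touches the horizon, form a self-similar spiral. This mechanism has since been found in other settings \cite{scaling}.

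The spiral shows that the ground state must jump at least once. The jump, however, takes place outside the scaling region, where the nonlinear embedding equation has no known closed-form solution. Scaling therefore excludes neither further transitions nor further stable branches. Our knowledge of this regime comes from numerical work on individual systems, both for the free energy \cite{thermo,numerics} and for the tachyons that appear at the turning points \cite{thermo,tachyons}. These free energy comparisons also assume a homogeneous, spherically symmetric brane.

In this paper we determine the global phase structure analytically. Let $m$ be the quark mass in units set by the horizon radius. For the systems specified below, we prove the following.

(i) The stable embeddings form exactly two branches. There is one stable black hole embedding for each $0<m\le m_B$, and one stable Minkowski embedding for each $m\ge m_M$. All the others have a negative mode. At $m_B$ and $m_M$ the susceptibility of the condensate diverges with exponent exactly $1/2$.

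(ii) There is exactly one phase transition, at a mass $m_f$ with $m_M<m_f<m_B$. Its latent heat is positive, and the free energy is analytic at all other temperatures.

(iii) The resulting free energy is the minimum over all static embeddings, of any shape and topology.

(iv) The counts in (i) and (ii) hold for every attractive background that obeys inequality (\ref{crit}) below. Without that inequality there can be a second transition, even though the near-horizon scaling is unchanged.

We work throughout in the classical probe approximation, with no worldvolume flux. The first order nature of the transition is the result of \cite{mmt}, which we recover along the way. The main new ingredient is an identity that fixes the direction in which the solution curve turns at any marginally stable embedding.

\bigskip
\noindent {\bf The Setup:} With $k=7-p$, the background is
\begin{equation}
ds^2=H^{-\frac12}(-f dt^2+dx_p^2)+H^{\frac12}\Big(\frac{du^2}{f}+u^2d\Omega_{8-p}^2\Big),
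\label{metric}
\end{equation}
where $H=(L/u)^k$, $f=1-\xi$, $\xi=(u_0/u)^k$ and $e^{\Phi}\propto H^{(3-p)/4}$. The probe shares $d$ spatial directions with the D$p$-branes and wraps an $S^n$ of radius $\sin\theta$ in the $S^{8-p}$, with $p-d+n=3$. We take $n=2,3$ and $d\le3$. This gives the D0/D4, D1/D5, D2/D6 and D3/D7 systems for $n=3$, and the D1/D3, D2/D4, D3/D5 and D4/D6 systems for $n=2$. We write $\nu=n+1$, so that $k-\nu=3-d\ge0$.

Define $\tau$ by $d\tau=du/(u\sqrt f)$, with $\tau=0$ at the horizon, and let $\rho=e^\tau$. A symmetric embedding is a curve in the strip $\tau\ge0$, $0\le\theta\le\pi/2$. Its free energy density is ${\cal K}I$, where ${\cal K}\propto N_{\rm f}u_0^\nu$ is positive and \cite{mmt}
\begin{equation}
I=\int w\,\sqrt{d\tau^2+d\theta^2}\,,\qquad w=W(\tau)\sin^n\theta\,.
\label{action}
\end{equation}
Here $W=\rho^\nu h\propto u^\nu\sqrt f$, with
\begin{equation}
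h=(1-\rho^{-k})(1+\rho^{-k})^{2\nu/k-1}.
\label{hDp}
\end{equation}

We will need only a few properties of $h$. Call a background \emph{attractive} if, for some $k\ge\nu$, $h$ is an analytic function of $\rho^{-k}\in[0,1]$, with a simple zero at $\rho=1$, with $h(\infty)=1$, and with $dh/d\rho>0$. Set
\begin{equation}
A(\tau)=W'/W\,,\qquad B(\theta)=n\cot\theta\,.
\end{equation}
Then $dh/d\rho>0$ means that $A>\nu$. Our criterion is
\begin{equation}
A''+AA'\ge0\,,
\label{crit}
\end{equation}
which says that $(\sqrt W)''/\sqrt W$ does not decrease. Since $A'+A^2/2$ tends to $\nu^2/2$ at infinity, it implies
\begin{equation}
-A'\ge\tfrac12(A^2-\nu^2)>0\,.
\label{Aprime}
\end{equation}
For (\ref{hDp}) we have $A=(\nu f+k\xi/2)/\sqrt f$ and $d\xi/d\tau=-k\xi\sqrt f$, and therefore
\begin{align}
A^2-\nu^2&=\nu(k-\nu)\xi+\frac{k^2\xi^2}{4f}\,,\nonumber\\
A'+\frac{A^2}{2}&=\frac{\nu^2}{2}-\frac{(k-\nu)^2\xi}{2}-\frac{k^2\xi^2}{8f}\,.
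\end{align}
The first line is positive and the second increases with $\tau$. Thus all eight systems are attractive and obey (\ref{crit}).

The solutions are geodesics of $w^2(d\tau^2+d\theta^2)$. Let $\phi$ be the angle between the curve and the $\tau$-axis, and let a dot denote the derivative with respect to flat arclength. Then
\begin{equation}
\dot\tau=\cos\phi\,,\quad\dot\theta=\sin\phi\,,\quad\dot\phi=B\cos\phi-A\sin\phi\,.
\end{equation}
Both types of embedding can be written as graphs $y(x)$ that obey
\begin{equation}
y'=P\equiv\tan\psi\,,\qquad\psi'=a(y)-b(x)P\,,
\label{eom}
\end{equation}
with $y(0)=\lambda$ and $\psi(0)=0$. The dictionary is
\begin{equation}
\begin{array}{l|ccccc}
 & x & y & a & b & \psi\\ \hline
\text{Minkowski} & \theta & \tau & A & B & \pi/2-\phi\\
\text{black hole} & \tau & \theta & B & A & \phi
\end{array}
\end{equation}
so that $\lambda$ is either $\tau_0>0$ or $\theta_0\in(0,\pi/2)$. The point $x=0$ is a regular singular point, and the solution is unique and analytic in $\lambda$. The limit $\theta_0=\pi/2$ is the massless, equatorial embedding.

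To describe the asymptotics, let $r=\rho\sin\theta$ and $R=\rho\cos\theta$. The slope of the curve is $dR/dr=\tan\beta$, with $\beta=\pi/2-\theta-\phi$. Both $\phi$ and $\beta$ are positive for small $x>0$. They remain positive, because $\dot\phi=B>0$ at $\phi=0$, while $\dot\beta=(A-\nu)\cos\theta>0$ at $\beta=0$. (They vanish together only on the equatorial solution.) Hence $\tau,\theta,r$ and $R$ all increase along the curve.

If $l$ is arclength in the $(r,R)$-plane, then $d\rho/dl\ge\sin\theta$, and the momentum $\Pi=hr^n\sin\beta$ obeys
\begin{equation}
\frac{d\Pi}{dl}=r^n\,\frac R\rho\,\frac{dh}{d\rho}\,.
\label{flux}
\end{equation}
The right-hand side is $O(\rho^{-2})$, so $\Pi$ converges, to a limit that we call $-(n-1)c$. Then $\beta=O(r^{-n})$ and $R$ is bounded. Using this in (\ref{flux}) gives
\begin{equation}
R=m+\frac{c}{r^{n-1}}+O(r^{-n-1})\,.
\label{asymp}
\end{equation}
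Conversely, the integral equations for $R$ and $\Pi$ with data at infinity are a contraction at large $r$. The pair $(m,c)$ therefore determines the solution, analytically, and (\ref{asymp}) may be differentiated. In particular $m(\lambda)$ and $c(\lambda)$ are analytic, and (\ref{asymp}) is uniform on compact sets of $\lambda$. In the gauge theory $-c$ is proportional to the condensate, and $m=(\bar M/T)^{2/(5-p)}$, where $\bar M$ is the meson mass scale \cite{mmt}.

Next define
\begin{equation}
v=\partial_\lambda y\,,\quad\eta=-\partial_\lambda\psi\,,\quad\mu=w\cos\psi\,,\quad Q=1+P^2.
\end{equation}
Eq.~(\ref{eom}) gives $\mu'=bQ\mu$ and
\begin{equation}
v'=-Q\eta\,,\qquad(\mu\eta)'=-a'\mu v\,,
\label{jacobi}
\end{equation}
with $v(0)=1$ and $\mu(0)=0$. We call an embedding \emph{stable} if the second variation of (\ref{action}) is non-negative for deformations that vanish at large radius. By Jacobi's criterion, this holds precisely when $v>0$ everywhere.

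At large $r$, $\pm v$ is a positive multiple of
\begin{equation}
\partial_\lambda R=m_\lambda\,[1+o(1)]+c_\lambda\,r^{1-n}\,[1+o(1)]\,.
\label{tail}
\end{equation}
Here and below, the upper sign refers to Minkowski embeddings and the lower sign to black hole embeddings. A stable embedding is thus either \emph{strictly stable}, with $\pm m_\lambda>0$, or \emph{marginal}, with $m_\lambda=0$ and $\pm c_\lambda>0$. In the marginal case $v$ is a normalisable zero mode. Strict stability is an open condition on $\lambda$, by (\ref{tail}). Stability is a closed condition, since $v$ cannot have a double zero.

\bigskip
\noindent {\bf Criticality and Instability:} We first exclude the corner $\tau=\theta=0$. The critical cone is known to be unstable \cite{simons,frolov}. We need a version of this fact that does not assume the curve to be close to the cone. The argument applies to any attractive background.

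Consider a geodesic that starts at distance $\lambda\ge0$ from the corner, where $\lambda=0$ describes any geodesic issuing from the corner itself. Let $s$ be $\lambda$ plus the flat arclength, so that $s^2\ge\tau^2+\theta^2$. The Gauss curvature of the metric is $\kappa/w^2$, with $\kappa=-A'-B'$. A normal Jacobi field therefore obeys $\ddot J-\Gamma\dot J+\kappa J=0$, where $\Gamma=\dot w/w$ and $\Gamma^2\le A^2+B^2$. Wherever $J>0$, the function $X=s\dot J/J$ satisfies
\begin{equation}
s\dot X=-X^2+(1+s\Gamma)X-s^2\kappa\,.
\label{riccati}
\end{equation}

Choose $\delta$ so small that $\tau A$, $-\tau^2A'$, $\theta B/n$ and $-\theta^2B'/n$ are all within $10^{-3}$ of unity for $\tau,\theta\le\delta$. Put $j_1=s/\tau$ and $j_2=s/\theta$. Since $j_1^{-2}+j_2^{-2}\le1$, the Cauchy--Schwarz inequality gives $4j_1^2+j_2^2\ge9$. For $n=2,3$ it follows that
\begin{align}
\Big(1+\sqrt{j_1^2+n^2j_2^2}\Big)^2&\le5+\tfrac54(j_1^2+n^2j_2^2)\nonumber\\
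&\le\tfrac{425}{108}\,(j_1^2+nj_2^2)\,.
\end{align}
Hence $(1+s\Gamma)^2\le3.96\,s^2\kappa$ and $s^2\kappa\ge1$ for $s\le\delta$. The middle term in (\ref{riccati}) is then at most $0.995\,(X^2+s^2\kappa)$, and so
\begin{equation}
\frac{d\arctan X}{d\log s}\le-\frac1{200}\,.
\end{equation}
No Jacobi field can stay positive while $\log s$ changes by more than $200\pi$. We conclude that stable embeddings have
\begin{equation}
\lambda\ge\lambda_{\min}\equiv\delta e^{-200\pi}.
\label{lmin}
\end{equation}
The same bound holds for any curve that minimises the action out to $s=\delta$. In particular, such a curve cannot end at the corner.

\bigskip
\noindent {\bf Marginal Embeddings:} We now assume (\ref{crit}) and show that every marginal embedding satisfies
\begin{equation}
c_\lambda\,m_{\lambda\lambda}>0\,.
\label{turn}
\end{equation}
Controlling a solution curve through the direction of its turning points is a familiar strategy for semilinear equations \cite{turning}, where the sign typically comes from convexity of the nonlinearity. Here the corresponding integrand has no definite sign, and it must first be modified by a total derivative.

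Let $z=\partial_\lambda^2y$ and $\zeta=\partial_\lambda^2\psi$. Differentiating (\ref{eom}) twice gives
\begin{align}
z'&=Q\zeta+2QP\eta^2,\nonumber\\
(\mu\zeta)'&=\mu\,(a'z+a''v^2-2bQP\eta^2)\,.
\end{align}
Together with (\ref{jacobi}), these imply
\begin{equation}
[\mu(v\zeta+\eta z)]'=\mu\,[a''v^3+2QP\eta^2(\eta-bv)]\,.
\end{equation}
For any function $g(y)$ we also have
\begin{equation}
(g\mu\eta v^2)'=\mu\,[g'P\eta v^2-ga'v^3-2gQ\eta^2v]\,.
\end{equation}
The combination $\Omega=\mu(v\zeta+\eta z-g\eta v^2)$ therefore obeys
\begin{align}
\Omega'/\mu={}&(a''+ga')v^3-g'P\eta v^2\nonumber\\
&+2Q\eta^2\,[(g-bP)v+P\eta]\,.
\label{key}
\end{align}

Clearly $\Omega=0$ at $x=0$. Its value at infinity, for a marginal embedding and bounded $g$, follows from (\ref{asymp}). In the Minkowski case put $\epsilon=\cos\theta$. Then
\begin{align}
\tau&=\log(m/\epsilon)+c\,m^{-n}\epsilon^{n-1}+O(\epsilon^n)\,,\nonumber\\
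\psi&=\theta-(n-1)c\,m^{-n}\epsilon^n+O(\epsilon^{n+1})\,,
\end{align}
and $\mu\simeq m^{n+1}\epsilon^{-n}$. When $m_\lambda=0$ we find that $v\to0$, $\mu\eta\to(n-1)mc_\lambda$ and $z\to m_{\lambda\lambda}/m$, while $\mu\zeta$ stays bounded. In the black hole case $\cos\theta=m/\rho+c/\rho^n+\cdots$. This gives $v\simeq-c_\lambda\rho^{-n}$, $\eta\simeq nv$, $\rho z\to-m_{\lambda\lambda}$, $\rho\zeta\to m_{\lambda\lambda}$ and $\mu\simeq\rho^{n+1}$. In both cases
\begin{equation}
\Omega\to(n-1)\,c_\lambda m_{\lambda\lambda}\,.
\end{equation}
It remains to choose $g$ so that (\ref{key}) is positive. We know that $v>0$ and $P>0$. Since $a'<0$ in both cases, (\ref{jacobi}) shows that $\eta>0$ as well.

For Minkowski embeddings we take $g=A$. The first term in (\ref{key}) is non-negative by (\ref{crit}), and the second is positive by (\ref{Aprime}). The bracket in the third term equals $\psi'v+P\eta$. From (\ref{eom}) we have $(\mu\psi')'=\mu P(a'-b')$, and hence
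\begin{equation}
[\mu(\psi'v+P\eta)]'=-B'\mu Pv>0\,.
\end{equation}
As $\mu(0)=0$, the bracket is positive. This proves (\ref{turn}) for Minkowski embeddings.

For black hole embeddings we take $g=2\cot\theta$, which makes the first term vanish. Completing the square in the other two gives
\begin{equation}
\frac{\Omega'}{2\mu\eta}=P\Big(\frac{v}{\sin\theta}-\frac{\eta}{\cos\phi}\Big)^2+\frac{Q\,G\,\eta v}{\sin\theta}\,,
\label{square}
\end{equation}
where
\begin{equation}
G=2(\cos\theta+\sin\phi)-A\sin\theta\tan\phi\,.
\end{equation}
We claim that $G>0$ on every black hole embedding. At the horizon $A\tan\phi\to B/2$, so $G=(2-n/2)\cos\theta_0>0$. Suppose that $G$ has a first zero. Write $C=\cos\theta$ and $Y=\sin\phi$, and note that $C>Y>0$ because $\beta$ and $\phi$ are positive. At the zero,
\begin{equation}
A\sin\theta\tan\phi=2(C+Y)\,,
\label{zero}
\end{equation}
and so $\phi'\sin\theta=(n-2)C-2Y$. Differentiating $G$ and using these relations, we obtain
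\begin{align}
\tfrac12G'\sin\theta\cos\phi={}&-\tfrac12A'Y\sin^2\theta-Y-CY^2\nonumber\\
&+[2Y-(n-2)C]\Big(\frac CY+Y^2\Big).
\end{align}
By (\ref{Aprime}) we have $-A'\ge(A^2-16)/2$. Eliminating $A$ with (\ref{zero}), we see that the first term on the right is at least
\begin{equation}
\frac{C-Y}{Y}\,\big[C+3Y+Y^2(3C+Y)\big]\,.
\end{equation}
The remaining terms are smallest for $n=3$, when they add up to $-(C-Y)(C-Y+2Y^3)/Y$. Altogether
\begin{equation}
\tfrac12G'\sin\theta\cos\phi\ge(C-Y)(4+3CY-Y^2)>0\,.
\end{equation}
This is impossible at a first zero. Thus $G>0$, and (\ref{square}) proves (\ref{turn}) for black hole embeddings.

Now let $\lambda_*$ be marginal. Since $\pm c_\lambda>0$, eq.~(\ref{turn}) gives $\pm m_{\lambda\lambda}>0$. Just above $\lambda_*$, both $\pm m_\lambda$ and $\pm c_\lambda$ are positive. Then $v$ has no zero at large $r$, by (\ref{tail}), and none elsewhere, by continuity. These embeddings are strictly stable. Just below $\lambda_*$ we have $\pm m_\lambda<0$, so $v$ changes sign and the embeddings are unstable.

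Stability can therefore never be lost as $\lambda$ increases, and no marginal point can lie in the interior of the stable set. In view of (\ref{lmin}), the stable embeddings of each type are exactly those with $\lambda\ge\lambda_*$, for a single marginal value $\lambda_*$. (We will see shortly that neither set is empty.) Along the Minkowski branch $m$ increases from a value $m_M$ to infinity, since $m>e^{\tau_0}$. Along the black hole branch it decreases from a value $m_B$ to zero. Near $\lambda_*$ the change in $m$ is quadratic and the change in $c$ is linear, so $dc/dm$ diverges as $|m-m(\lambda_*)|^{-1/2}$. This is statement (i).

\bigskip
\noindent {\bf Counting Phase Transitions:} Let $D(\tau,\theta)$ be the least action of a curve that joins the point $(\tau,\theta)$ to the horizon or to the axis $\theta=0$. A \emph{ground state} is an embedding that realises $D$ at each of its points. Its action cannot be lowered by any change of the curve within a finite radius, and in particular it is stable.

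A ground state exists for every $m>0$. To see this, note that $w$ increases with both $\tau$ and $\theta$, so that in computing $D$ we may restrict ourselves to monotonic curves. These form a compact set, and the minimum is attained by a geodesic. For a distant point, we have shown that this geodesic does not end at the corner. At its endpoint $w\sin\psi$ vanishes. The derivative of this quantity with respect to arclength is $aw$, and $w$ increases along the curve, so $\psi\to0$ at the endpoint. The minimiser is thus a solution of (\ref{eom}).

Now take the point to lie at $R=m$ and send $r\to\infty$. The parameters of the minimisers stay in a compact set, because $\lambda\ge\lambda_{\min}$ and either $\tau_0\le\log m$ or $\theta_0\le\pi/2$. A subsequence converges to a ground state, which has mass $m$ by the uniformity of (\ref{asymp}). In the same way, the masses of the ground states of either type form a closed subset of $(0,\infty)$.

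Two distinct ground states cannot meet. If they did, both would have action $D$ up to the meeting point. By switching there from one to the other we would obtain a minimising curve with a kink, which is impossible. A Minkowski embedding is a graph over $r\ge0$ with $R>1$, whereas a black hole embedding starts at $R<1$. Every black hole ground state therefore lies below every Minkowski ground state, and its mass is no larger.

Both types occur, since Minkowski embeddings have $m>1$, while stable black hole embeddings have bounded $m$ by (\ref{lmin}). Hence there is a mass $m_f$ below which all ground states are of black hole type and above which all are of Minkowski type. At $m_f$ there is a ground state of each type. Their ordering and (\ref{asymp}) give $c_M\ge c_B$ for their coefficients $c$. Equality is excluded, because $(m,c)$ determines the solution. So far in this section we have not used (\ref{crit}). When it holds, statement (i) shows that the ground state is unique for $m\ne m_f$, and that there are exactly two at $m_f$.

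The renormalised action of an embedding is
\begin{equation}
F=\lim_{r\to\infty}\Big[I(r)-\int_1^rh(\tilde r)\,\tilde r^n\,d\tilde r\Big],
\end{equation}
where $I(r)$ is the action out to radius $r$. Along a family of solutions only the boundary term $\Pi\,dR$ contributes to its variation, so
\begin{equation}
dF=-(n-1)\,c\,dm\,.
\label{dF}
\end{equation}
Two curves with the same $m$, both with $R=m+O(r^{1-n})$ and $dR/dr=O(r^{-n})$, can be interpolated between $r$ and $2r$ at a cost $O(r^{1-n})$. A ground state therefore has the least $F$ among all such curves. Interpolating to the line $R=m$ shows also that this least value is the limit of $D$ at the point $(r,m)$, after the same subtraction.

Next we show that a marginal embedding is never a ground state. Let its parameter be $\lambda_*$ and its mass $m_*$, and fix a large radius $r_1$. Follow the solution with parameter $\lambda$ out to $r_1$, and continue along the solution of mass $m_*$ through the same point. The latter exists for $\lambda$ near $\lambda_*$, because $\partial_cR\ne0$ at $r_1$. For this composite curve
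\begin{equation}
\frac{dF}{d\lambda}=(\Pi_{\rm in}-\Pi_{\rm out})\,\partial_\lambda R\,\Big|_{r_1}.
\end{equation}
The last factor is non-zero, since $v>0$. Both $m$ and $\Pi$ are local coordinates on the solutions through a given point. The first factor is thus a non-zero multiple of $m(\lambda)-m_*$, which by (\ref{turn}) has a zero of order exactly two. The change in $F$ is then cubic in $\lambda-\lambda_*$, and it takes negative values. This proves the claim, and with it
\begin{equation}
m_M<m_f<m_B\,.
\end{equation}

On the strictly stable branches $m_\lambda\ne0$, so $F$ is analytic in $m$ on each side of $m_f$ and continues analytically into a metastable phase beyond it. The free energy density is ${\cal K}F$. From (\ref{dF}) and $m\propto T^{-2/(5-p)}$, the latent heat per unit volume is
\begin{equation}
T\Delta S=\frac{2(n-1)}{5-p}\,{\cal K}\,m_f\,(c_M-c_B)>0\,.
\end{equation}
This completes the proof of (ii).

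For (iii) we return to the geometry (\ref{metric}). We use a calibration argument of the kind known from the equivariant Plateau problem \cite{lawson}. Make the $d$ shared directions periodic, and let $\Sigma$ be the spatial section of any smooth, oriented, static brane. We require only that it end on a given $T^d\times S^n$ at the cut-off, and otherwise at most on the horizon. The Wess--Zumino term vanishes, since the electric Ramond-Ramond potential has the wrong degree and the magnetic one has no leg along time. The free energy is therefore the volume of $\Sigma$ weighted by $e^{-\Phi}\sqrt{-g_{tt}}\propto H^{(p-4)/4}\sqrt f$.

Consider the form
\begin{equation}
\omega=d\big[D\,dx^1\wedge\cdots\wedge dx^d\wedge{\rm vol}(S^n)\big]\,.
\end{equation}
The gradient of $D$ in the $(\tau,\theta)$-plane is bounded by $w$. On any unit tangent $q$-plane we thus have
\begin{equation}
|\omega|\le H^{\frac{d-n-1}{4}}\,\frac{W}{u^{\nu}}\propto H^{\frac{p-4}{4}}\sqrt f\,,
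\label{calib}
\end{equation}
with equality on the symmetric brane built from a minimising curve. The function $D$ is only Lipschitz, but this is enough for (\ref{calib}) to hold almost everywhere on $\Sigma$ and for Stokes' theorem to apply. Since $D\le w\min(\tau,\theta)$, there is no contribution from the horizon or from $\theta=0$. Hence $\int_\Sigma\omega$ depends only on the data at the cut-off, and no $\Sigma$ has a lower free energy than the symmetric minimiser. Equality forces the tangent planes of $\Sigma$ to contain the $T^d\times S^n$ directions, so every minimiser is symmetric. Removing the cut-off gives (iii).

Finally, we construct the second transition announced in (iv). Take $h$ from (\ref{hDp}) and replace it by $h_\Lambda(\rho)=h(\rho)\,\sigma(\rho/\Lambda)$. Here $\sigma(\rho)$ increases from a positive constant to $1$, and $\log\sigma$ is a polynomial in $1/(1+\rho^k)$. This background is attractive and has the same scaling limit at the corner. Fix a small $\delta<1/\nu$ and put $\lambda_0=\lambda_{\min}/2$. By polynomial approximation we can choose $\sigma$ so that $\nu+d\log\sigma/d\tau$ is arbitrarily close to $1/\tau$, together with its derivative, for $\lambda_0\le\tau\le\delta$. For large $\Lambda$ the argument leading to (\ref{lmin}) then applies with $\tau-\log\Lambda$ in place of $\tau$. It shows that the Minkowski embedding with $\tau_0=\tau_1\equiv\log\Lambda+\lambda_0$ is unstable.

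On the other hand, $m_f$ stays bounded as $\Lambda\to\infty$. Indeed, stable black hole embeddings have $\theta\ge\lambda_{\min}$, uniformly in $\Lambda$. Since $R$ increases, (\ref{flux}) gives for $\rho\ge2$
\begin{equation}
\frac{d\log R}{d\rho}\le\frac{K}{\rho^n}\int_1^\rho\tilde\rho^{\,n-1}\,dh_\Lambda(\tilde\rho)\,,
\end{equation}
with $K$ independent of $\Lambda$. As $\int dh_\Lambda=1$, this integrates to $m\le2e^{K/(n-1)}$. We may therefore take $\Lambda>m_f$.

The Minkowski ground states with $\tau_0<\tau_1$ and those with $\tau_0>\tau_1$ now define two closed sets of masses, which together cover $[m_f,\infty)$. The first set is bounded and contains $m_f$, and the second lies above $\Lambda$. They must intersect, at some $m>m_f$. At this mass two distinct Minkowski ground states coexist, and the condensate jumps for a second time.

\bigskip
\noindent {\bf Discussion:} We have shown that the phase diagram found numerically in particular D$p$/D$q$ systems is complete, and that it is common to a class of backgrounds defined by one inequality. The existence of a first order transition and its uniqueness have different origins. The former is a property of the near-horizon region \cite{mmt}. The latter depends on the whole geometry, as the last example shows. That example is a model weight, not a solution of supergravity, and we do not claim that (\ref{crit}) is necessary for uniqueness.

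It was suggested in \cite{mmt} that the self-similar region might be reached by supercooling. Numerical spectra have since indicated that it is unstable \cite{thermo,tachyons}. Statement (i) confirms this for all of the infinitely many turns of the spiral: past the first turning point, stability never returns. The numerical results also suggest that exactly one more tachyon appears at each subsequent turn. Our argument uses the positivity of $v$ and does not establish this finer count.

Some systems lie outside our assumptions. For $n=1$ the expansion (\ref{asymp}) acquires a logarithm, and the boundary problem is different. In the supersymmetric D4/D8 system, with $d=4$, inequality (\ref{crit}) holds but the black brane repels the probe at large distances. A baryon density destroys the product form of the weight $w$, and a magnetic field can make it repulsive. It would be interesting to find the analogue of (\ref{key}) in these cases.

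Our results concern infinite $N_{\rm c}$ and infinite 't Hooft coupling. They do show that the two coexisting embeddings are smooth and that their profiles have no zero mode. This non-degeneracy is what one needs in order to compute corrections to the profiles, and to the transition temperature, in perturbation theory.

\end{document}
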